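\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\id}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sB}{\mathsf B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The optimal Ville's inequality for\\ nonnegative supermartingales with given marginals}
\author{Claude}
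\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended Ville's inequality of Wang and Ramdas bounds the crossing probability of a possibly nonintegrable nonnegative supermartingale by one truncated mean. We find the best bound that can be drawn from the truncated means at all times, with no assumption on the marginal laws. In discrete time, it is the value of a variational problem. If the process may move between the dates at which its law is known, it is the final slope of an explicit iterated concave envelope, and one process attains it at every date and every constant level. This evaluates the ``maximum maximum'' of a nonnegative martingale with any number of arbitrary marginals. For the Gaussian likelihood ratio mixed over a flat improper prior, we improve the crossing bound from order $\sqrt{\log C}/C$ to $2/C$, and show that the marginals allow no constant smaller than $2$.
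\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A maximal inequality turns information about a process at fixed times into a statement about its whole path. For nonnegative supermartingales, the basic one is due to \citet{ville1939}: a gambler in an unfavorable game reaches wealth $C$ with probability at most $\Exp[M_0]/C$. Many sequential tests and confidence sequences are obtained by applying it to a mixture of likelihood ratios. When the mixing measure is improper, the mixture has infinite mean and this bound is void. Building on a calculation of \citet{robbins1970}, \citet[Theorem 4.1]{wang2025} proved the \emph{extended Ville's inequality}
\begin{equation}\label{eqn:evi}
  \Pr[\exists n\ge 0,\ M_n\ge C]\le C^{-1}\Exp[M_0\wedge C]
\end{equation}
for every supermartingale with values in $[0,\infty]$, integrable or not.

If only the law of $M_0$ is known, \eqref{eqn:evi} cannot be improved, since the gambler may stake everything on landing exactly at $C$. One often knows more. For instance, the flat mixture of Gaussian likelihood ratios has an explicit law at every time. These laws may force the paths that miss the threshold to retain some wealth, or force the paths that reach it to overshoot. Either effect lowers the crossing probability. This paper determines by exactly how much.

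Ville's inequality has recently been refined in several directions. \citet{koolen2025} give the sharp bound for integrable supermartingales with a decreasing floor and an increasing threshold. \citet{delapena2026} express the slack exactly through overshoot, drift and residual wealth, which are functionals of the joint law of the path. \citet{fischer2024} change the process so as to avoid overshoot, and \citet{ming2026} weaken the supermartingale hypothesis.

Bounds that use marginal laws have been studied mainly for integrable martingales in continuous time. The sharp bound is due to \citet{blackwell1963} and \citet{azema1979} given the terminal law, to \citet{hobson1998} given the initial and terminal laws, and to \citet{brown2001} given an intermediate law. For $n$ marginals, \citet{henry2016} prove an explicit bound. It is sharp under a technical assumption of \citet{obloj2017}, who show that their construction fails without it and treat $n=3$ separately. For general marginals of finite variance, \citet{beiglbock2020} prove that an optimal martingale exists and describe its geometry. We know of no earlier formula for the optimal value in general.

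\paragraph{Contributions in context.}
Our results make no assumption of integrability, finiteness or regularity on the marginals.

Theorem~\ref{thm:discrete} gives the largest crossing probability of a discrete-time supermartingale with prescribed marginals, for arbitrary thresholds, as an infimum over piecewise linear functions. One choice of these functions gives \eqref{eqn:evi}. The theorem is a duality in the tradition of \citet{beiglbock2013}, and we borrow from the work of \citet{hobson2017} on American options the idea of transporting stopped and unstopped paths separately.

Theorems~\ref{thm:envelope} and~\ref{thm:all-levels} give the answer explicitly when the process may move between the dates at which its law is known. The bound is computed by taking one concave envelope per date. It implies \eqref{eqn:evi} and the inequality of \citet{koolen2025}. It also implies the inequality of \citet{henry2016} for nonnegative martingales, and can be strictly smaller (Example~\ref{ex:three}). Envelopes of this kind describe the shadow measures of \citet{beiglbock2016}, as shown by \citet{beiglbock2022}, and their iteration is akin to the obstructed shadows of \citet{bruckerhoff2022}. What we add is the recursion for the crossing probability, its optimality, and its validity on $[0,\infty]$.

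Theorem~\ref{thm:flat} applies these ideas to the flat Gaussian mixture, where it improves on \eqref{eqn:evi} by an unbounded factor.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects facts about truncated means. Sections~\ref{sec:discrete} and~\ref{sec:envelope} present the variational and the explicit inequality, and Section~\ref{sec:flat} the statistical example. The longer proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:disc} summarizes what is and is not settled.

\section{Preliminaries}\label{sec:prelim}

\subsection{Review of extended nonnegative supermartingales}

Following \citet{wang2025}, an \emph{extended nonnegative supermartingale} (ENSM) is an adapted process $M$ with values in $[0,\infty]$ such that $\Exp[M_t\mid\cF_s]\le M_s$ for $s\le t$. By Jensen's inequality and monotone convergence, this is equivalent to $M\wedge k$ being a bounded supermartingale for every finite $k\ge0$. We give $[0,\infty]$ its usual compact topology, and write $\Exp[X;A]$ for $\Exp[X\id_A]$.

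\subsection{Truncated means and the supermartingale order}

For a finite signed measure $\lambda$ on $[0,\infty]$, let
\[
  \Phi_\lambda(k)=\int (x\wedge k)\,\lambda(\d x),\qquad k\in\mathbb R .
\]
If $\lambda\ge0$, then $\Phi_\lambda$ is concave and nondecreasing, its left derivative at $k>0$ is $\lambda([k,\infty])$, and $-\Phi_\lambda''$ is the restriction of $\lambda$ to $[0,\infty)$. Conversely, a concave nondecreasing function that equals $k$ for $k\le0$ is $\Phi_\lambda$ for a unique probability measure $\lambda$ on $[0,\infty]$.

For finite nonnegative measures, we write $\lambda\succeq\eta$ if they have the same mass and $\Phi_\lambda\ge\Phi_\eta$. The next lemma extends a theorem of \citet{strassen1965} to $[0,\infty]$.

\begin{lemma}\label{lem:strassen}
If $\lambda\succeq\eta$, there is a Markov kernel $\kappa$ on $[0,\infty]$ with $\lambda\kappa=\eta$ and $\int y\,\kappa(x,\d y)\le x$ for all $x$.
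\end{lemma}

\begin{proof}
We may assume that both masses are $1$. The images of $\lambda$ and $\eta$ under $x\mapsto x\wedge K$ have compact support in $\mathbb R$ and are still ordered. For such laws, Strassen's theorem \citep[Theorem 4.A.5]{shaked2007} gives a coupling $(X,Y)$ with $\Exp[Y\mid X]\le X$. Hence
\[
  \Exp[h(X)(Y\wedge k)]\le\Exp[h(X)(X\wedge k)]
\]
for all $k$ and all continuous $h\ge0$ on $[0,\infty]$. As $K\to\infty$, these couplings have a weak limit point on $[0,\infty]^2$. It has marginals $\lambda,\eta$ and satisfies the same inequalities, so $\Exp[Y\mid X]\le X$. Take for $\kappa$ the conditional law of $Y$ given $X$, changed to $\delta_x$ on a null set.
\end{proof}

Thus probability measures $\mu_0,\mu_1,\dots$ are the marginals of an ENSM if and only if $\mu_0\succeq\mu_1\succeq\cdots$. We fix such a sequence and put
\[
  \phi_n=\Phi_{\mu_n},\qquad \Delta_n=\phi_{n-1}-\phi_n\ge0 .
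\]
If $M_n\sim\mu_n$, then $\phi_n(k)=\Exp[M_n\wedge k]$, and the right side of \eqref{eqn:evi} is $\phi_0(C)/C$.

\section{The optimal extended Ville's inequality}\label{sec:discrete}

Let $\fM$ be the class of ENSMs $(M_n)_{n\ge0}$, on any filtered probability space, with $M_n\sim\mu_n$ for all $n$. Let $\cV$ be the space of continuous, piecewise linear, eventually constant functions on $[0,\infty]$. Each $v\in\cV$ has a unique representation as a finite sum
\[
  v(x)=\gamma_0+\sum_{i\ge1}\gamma_i\,(x\wedge k_i)
\]
with distinct $k_i\in(0,\infty)$ and $\gamma_i\ne0$ for $i\ge1$. We charge $v$ for its convex kinks by setting
\[
  D_n(v)=\sum_{i\ge1}\max(-\gamma_i,0)\,\Delta_n(k_i).
\]
The theorem allows arbitrary target sets. The main case is $A_n=[C_n,\infty]$.

\begin{theorem}[Optimal extended Ville's inequality; discrete time]\label{thm:discrete}
Let $A_0,\dots,A_N$ be Borel subsets of $[0,\infty]$. For $v=(v_1,\dots,v_N)\in\cV^N$, put $v_0=v_{N+1}=0$, $F_n=\id_{A_n}+v_{n+1}\id_{A_n^{\mathsf c}}$, and
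\[
  \sB_N(v)=\sum_{n=0}^N\int(F_n-v_n)^+\,\d\mu_n+\sum_{n=1}^N D_n(v_n).
\]
Then
\begin{equation}\label{eqn:duality}
  \max_{M\in\fM}\ \Pr[\exists n\le N,\ M_n\in A_n]=\inf_{v\in\cV^N}\sB_N(v).
\end{equation}
\end{theorem}

We prove the inequality now, and its attainment in Section~\ref{sec:proofs}.

\begin{proof}[Proof of ``$\le$'' in Theorem~\ref{thm:discrete}]
Let $\tau$ be the first $n\le N$ with $M_n\in A_n$, or $\infty$ if there is none. The variable $U=(M_{n-1}\wedge k)-(M_n\wedge k)$ satisfies $\Exp[U\mid\cF_{n-1}]\ge0$ and $\Exp[U]=\Delta_n(k)$. Since $\{\tau\ge n\}\in\cF_{n-1}$, we have $0\le\Exp[U;\tau\ge n]\le\Delta_n(k)$, and therefore
\[
  \Exp[v_n(M_n)-v_n(M_{n-1});\,\tau\ge n]\le D_n(v_n).
\]
For $n<\tau$ we have $F_n(M_n)=v_{n+1}(M_n)$. Telescoping gives
\[
  \id_{\{\tau\le N\}}=F_{\tau\wedge N}(M_{\tau\wedge N})
  =\sum_{n=0}^N\id_{\{\tau\ge n\}}(F_n-v_n)(M_n)
  +\sum_{n=1}^N\id_{\{\tau\ge n\}}\bigl(v_n(M_n)-v_n(M_{n-1})\bigr).
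\]
Bound each term of the first sum by $(F_n-v_n)^+(M_n)$ and take expectations.
\end{proof}

We make four remarks. First, the optimal bound for an infinite horizon is the increasing limit of \eqref{eqn:duality} as $N\to\infty$, because the suprema over $M$ and over $N$ commute.

Second, take $A_n=[C,\infty]$. The choice $v_n=0$ gives the union bound. The choice $v_n(x)=(x\wedge C)/C$ leaves only the term $n=0$, and gives \eqref{eqn:evi}. Moving the kink above $C$ takes overshoot into account.

\begin{corollary}[Extended Ville's inequality with overshoot]\label{cor:overshoot}
Let $M$ be an ENSM, let $e_n=\Exp[M_n;M_n<C]$, and let $\infty>b_1\ge\dots\ge b_N\ge C>0$. Then
\[
  \Pr\Bigl[\max_{n\le N}M_n\ge C\Bigr]\le\Pr[M_0\ge C]+\frac{e_N}{b_N}
  +\sum_{n=1}^N\left(\frac{e_{n-1}-e_n}{b_n}+\Exp\Bigl[1-\frac{M_n}{b_n};\,C\le M_n<b_n\Bigr]\right).
\]
If $\Exp[M_n;M_n<b_n]=e_{n-1}$, the $n$th summand equals $\Pr[C\le M_n<b_n]$.
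\end{corollary}

\begin{proof}
Take $v_n(x)=(x\wedge b_n)/b_n$, so that $D_n(v_n)=0$. The set $[0,C)$ contributes $e_0/b_1+\sum_{n=1}^{N-1}e_n(1/b_{n+1}-1/b_n)$ to $\sB_N(v)$, which we sum by parts. The set $[C,\infty]$ contributes the remaining terms.
\end{proof}

Third, the improvement is typically strict. Take $b_n=b>C$ for $n\le m$ and $b_n=C$ afterwards. For every $N>m$, the bound of Corollary~\ref{cor:overshoot} minus that of \eqref{eqn:evi} is at most
\[
  \Bigl(1-\frac Cb\Bigr)\Bigl(\sum_{n=1}^m\Pr[C\le M_n<b]-\frac{e_0-e_m}{C}\Bigr).
\]
This is negative for $b$ close to $C$ whenever $e_m<e_0$ and $M_1,\dots,M_m$ have no atom at $C$.

Fourth, the optimal process must in general know the horizon. It may pay to decline an early crossing that overshoots.

\begin{example}\label{ex:horizon}
Let $C=2$, $\mu_0=\frac12\delta_1+\frac12\delta_\infty$, $\mu_1=\frac38\delta_0+\frac12\delta_1+\frac18\delta_4$ and $\mu_2=\frac34\delta_0+\frac14\delta_2$. For $N=1$ the optimum is $5/8$. To attain it, the paths starting at $1$ must fill the atom at $4$. This uses up their whole mean, so the rest of them are absorbed at $0$ and never cross. For $N=2$ the optimum is $3/4$, the bound \eqref{eqn:evi}. It is attained by letting the paths starting at $1$ wait one step and then move to $0$ or $2$. No process is optimal for both horizons.
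\end{example}

\section{An explicit inequality by concave envelopes}\label{sec:envelope}

The conflict in Example~\ref{ex:horizon} disappears if the process can move between the times at which its law is prescribed. The problem then has an explicit solution.

In this section, $M$ is an ENSM indexed by a set $T$ with $\mathbb N_0\subseteq T\subseteq[0,\infty)$. Either $T$ is countable, or $T=[0,\infty)$ and $M$ is right-continuous. We call the integers \emph{dates}, and assume only that $M_n\sim\mu_n$ at each date. Given finite thresholds $0<C_0\le C_1\le\cdots$, the event of crossing by date $n$ is
\[
  H_n=\{M_0\ge C_0\}\cup\bigcup_{j=1}^n\Bigl\{\sup_{t\in T\cap(j-1,j]}M_t\ge C_j\Bigr\}.
\]

\begin{definition}[Iterated envelope]\label{def:envelope}
Let $\psi_0=\phi_0$ on $(-\infty,C_0]$. For $n\ge1$, let $\psi_n$ be the least concave function on $(-\infty,C_n]$ such that
\begin{equation}\label{eqn:envelope}
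  \psi_n\ge\psi_{n-1}-\Delta_n\qquad\text{and}\qquad\psi_n(C_n)\ge\psi_{n-1}(C_n).
\end{equation}
At each stage $n\ge0$, let $q_n=\psi_n'(C_n-)$, and continue $\psi_n$ affinely to the right of $C_n$ with slope $q_n$.
\end{definition}

In words, we lower the previous function by the loss in truncated mean, hold its value at the threshold fixed, and take the concave envelope.

\begin{theorem}[Optimal extended Ville's inequality; explicit form]\label{thm:envelope}
For every such ENSM and every $n$,
\begin{equation}\label{eqn:explicit}
  \Pr[H_n]\le q_n .
\end{equation}
Conversely, for all marginals $\mu_0\succeq\mu_1\succeq\cdots$ and all nondecreasing thresholds, there is an ENSM indexed by $T=\frac12\mathbb N_0$, with $M_n\sim\mu_n$, for which equality holds for every $n$.
\end{theorem}

For the constant threshold $C$, we write $q_n(C)$ for $q_n$. One process is then optimal at all levels.

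\begin{theorem}[The maximum maximum for arbitrary marginals]\label{thm:all-levels}
For all $\mu_0\succeq\mu_1\succeq\cdots$, there is a right-continuous ENSM $(M_t)_{t\ge0}$ with $M_n\sim\mu_n$ and
\[
  \Pr\Bigl[\sup_{t\le n}M_t\ge C\Bigr]=q_n(C)\qquad\text{for all $n\in\mathbb N_0$ and $C>0$.}
\]
If the $\mu_n$ have a common finite mean, this process is a martingale.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. We now compare them with earlier bounds.

First, for a constant threshold we have $\psi_n(0)=0$ and $\psi_n(C)=\phi_0(C)$. Concavity gives
\[
  q_n(C)\le\psi_n(C)/C=C^{-1}\Exp[M_0\wedge C],
\]
with strict inequality unless $\psi_n$ is linear on $[0,C]$. Thus \eqref{eqn:evi} is the slope of a chord of $\psi_n$, and the optimal bound is the slope of the tangent at its right end. The case $T=\mathbb N_0$ strengthens \eqref{eqn:evi} in its original setting, and the case $T=[0,\infty)$ supplies a continuous-time version, a direction left open by \citet{wang2025}.

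Second, a single step of the recursion gives
\begin{equation}\label{eqn:one-step}
  q_1(C)=\inf_{k<C}\frac{\Exp[M_0\wedge C]-\Exp[M_1\wedge k]}{C-k}.
\end{equation}
This is a nonintegrable form of the bound of \citet{hobson1998}. The choice $k=0$ is \eqref{eqn:evi}.

Third, suppose we know only that $M_n\ge\ell_n$ for constants $0\le\ell_n<C_n$. By Lemma~\ref{lem:monotone} below, $\psi_n-\phi_n$ is convex. It vanishes on $(-\infty,0]$, so $\phi_n(k)\le\psi_n(k)\le k$ and hence $\psi_n(\ell_n)=\ell_n$. With $R_n=C_n-\psi_n(C_n)$, concavity gives $1-q_n\ge R_n/(C_n-\ell_n)$, while $R_{n+1}=R_n+(1-q_n)(C_{n+1}-C_n)$. By induction,
\[
  1-q_N\ge\frac{C_0-\Exp[M_0\wedge C_0]}{C_0-\ell_0}\prod_{n=1}^N\frac{C_n-\ell_{n-1}}{C_n-\ell_n}.
\]
This is the inequality of \citet{koolen2025}, with a truncated mean in place of the mean. Their negative floors are covered by adding a constant on each finite horizon.

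Fourth, Theorem~\ref{thm:all-levels} shows that $q_n(C)$ is at most any valid bound for nonnegative martingales with these marginals. The next example shows that it can be strictly below that of \citet{henry2016}.

\begin{example}\label{ex:three}
Let $C=3$, and consider the following laws, all of mean $2$:
\[
  \mu_0=\delta_2,\quad\mu_1=\tfrac34\delta_1+\tfrac14\delta_5,\quad
  \mu_2=\tfrac38\delta_0+\tfrac38\delta_2+\tfrac14\delta_5,\quad
  \mu_3=\tfrac38\delta_0+\tfrac3{16}\delta_1+\tfrac3{16}\delta_3+\tfrac14\delta_5 .
\]
All the functions involved are linear between integers. Their values at $k=1,2,3$ are
\[
\begin{array}{c|ccc}
 & n=1&n=2&n=3\\\hline
 \Delta_n&(0,\,3/4,\,1/2)&(3/8,\,0,\,0)&(0,\,3/16,\,0)\\
 \psi_n&(1,\,3/2,\,2)&(3/4,\,3/2,\,2)&(3/4,\,11/8,\,2)
\end{array}
\]
so $q_3(3)=5/8$. The bound of \citet{henry2016} is
\[
  \inf_{\zeta_1\le\zeta_2\le\zeta_3<3}\left\{\frac{2-\phi_1(\zeta_1)}{3-\zeta_1}+\frac{\Delta_2(\zeta_2)}{3-\zeta_2}+\frac{\Delta_3(\zeta_3)}{3-\zeta_3}\right\}.
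\]
If $\zeta_2\le1$, the first two terms sum to at least $(2-\zeta_2+\frac38\zeta_2^+)/(3-\zeta_2)\ge2/3$. If $\zeta_2>1$, the first term is at least $q_1(3)=1/2$. The other two then sum to at least $(\Delta_2+\Delta_3)(\zeta_2)/(3-\zeta_2)=3/16$, because $\Delta_3(\zeta)/(3-\zeta)$ is nondecreasing on $[1,3)$. So the infimum is $2/3$, attained at $\zeta_1=\zeta_2=\zeta_3=0$. Here that bound is no better than Ville's, while the true maximum is $5/8$.
\end{example}

\section{An example of inference with an improper prior}\label{sec:flat}

Let $X_1,X_2,\dots$ be independent normal variables with mean $\theta$ and variance $1$, and let $\bar X_n$ be their running average. Mixing the likelihood ratio over a flat prior gives the ENSM
\[
  K_n=n^{-1/2}\exp\bigl(n(\bar X_n-\theta)^2/2\bigr),\qquad n\ge1
\]
\citep[Section 5]{wang2025}. Its law is that of $n^{-1/2}\e^{Z^2/2}$, where $Z$ is standard normal. Started at $n=1$, inequality \eqref{eqn:evi} gives Robbins' bound
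\begin{equation}\label{eqn:robbins}
  \Pr[\exists n\ge1,\ K_n\ge C]\le\Pr\bigl[|Z|\ge\sqrt{2\log C}\bigr]+\frac2C\sqrt{\frac{\log C}{\pi}},\qquad C\ge1 .
\end{equation}
The later marginals remove the factor $\sqrt{\log C}$. For $C>1$, define
\[
  z_n=\sqrt{\log(nC^2)},\qquad
  \beta(C)=\sum_{n\ge1}\Pr\Bigl[z_n\le|Z|<z_n\sqrt{1+1/n}\Bigr].
\]

\begin{theorem}[Flat Gaussian mixture]\label{thm:flat}
Let $(M_n)_{n\ge1}$ be an ENSM such that each $M_n$ has the law of $n^{-1/2}\e^{Z^2/2}$. Then
\begin{equation}\label{eqn:two}
  \Pr[\exists n\ge1,\ M_n\ge C]\le2/C\qquad\text{for all }C>0 .
\end{equation}
For $C\ge8$, the supremum of this probability over all such $M$ lies between $\beta(C)-4/C^2$ and $\beta(C)$. Moreover $C\beta(C)\to2$ as $C\to\infty$, so the constant in \eqref{eqn:two} is the best possible for this class.
\end{theorem}

Taking $M=K$ and $C=2/\alpha$ gives a confidence sequence in closed form.

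\begin{corollary}
For every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
  \theta\in\left[\bar X_n\pm\sqrt{\frac{\log(4n/\alpha^2)}{n}}\,\right]\qquad\text{for all }n\ge1 .
\]
\end{corollary}

At $\alpha=0.05$ this uses the threshold $40$, whereas \eqref{eqn:robbins} requires about $49.8$. The ratio of the two thresholds diverges as $\alpha\to0$. For large $\alpha$, \eqref{eqn:robbins} is the better of the two. Asymptotic overshoot corrections for Gaussian random walks are classical \citep{siegmund1985}. By contrast, \eqref{eqn:two} holds at every level and uses only the marginals and the supermartingale property.

\section{Key proofs}\label{sec:proofs}

\subsection{Attainment in discrete time}

Below, the law of a collection of paths means the sub-probability law of their current value.

\begin{lemma}\label{lem:plan}
Let $N\le\infty$. Let $0\le\lambda_n\le\mu_n$ be measures, and let $\nu_n$ be the restriction of $\lambda_n$ to $A_n^{\mathsf c}$. Suppose that
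\begin{equation}\label{eqn:feasible}
  \nu_{n-1}\succeq\lambda_n\quad\text{and}\quad\mu_{n-1}-\nu_{n-1}\succeq\mu_n-\lambda_n\qquad(1\le n\le N).
\end{equation}
Then some $M\in\fM$ satisfies $\Pr[\exists n\le N,\ M_n\in A_n]\ge\sum_{n\le N}\lambda_n(A_n)$.
\end{lemma}

\begin{proof}
Draw $M_0\sim\mu_0$ and tag the path with probability $(\d\lambda_0/\d\mu_0)(M_0)$. A path loses its tag at the first $n$ with $M_n\in A_n$. Inductively, the paths still tagged after time $n-1$ have law $\nu_{n-1}$, and the others have law $\mu_{n-1}-\nu_{n-1}$. Move the two groups by the kernels that Lemma~\ref{lem:strassen} provides for \eqref{eqn:feasible}. After time $N$, use kernels from $\mu_{n-1}$ to $\mu_n$. The resulting process is in $\fM$. The events ``the tag is lost at time $n$'' are disjoint and have probabilities $\lambda_n(A_n)$.
\end{proof}

\begin{proof}[Proof of attainment in Theorem~\ref{thm:discrete}]
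Let $\mathcal K$ be the set of $a=(a_0,\dots,a_N)$ with $a_n\in L^\infty(\mu_n)$ and $0\le a_n\le1$. It is convex and weak-$*$ compact. Put $\lambda_n=a_n\mu_n$, define $\nu_n$ as in Lemma~\ref{lem:plan}, and let
\begin{align*}
  \Lambda(a,v)&=\sum_{n=0}^N\int a_n(F_n-v_n)\,\d\mu_n+\sum_{n=1}^ND_n(v_n)\\
  &=\sum_{n=0}^N\lambda_n(A_n)+\sum_{n=1}^N\left\{\int v_n\,\d(\nu_{n-1}-\lambda_n)+D_n(v_n)\right\}.
\end{align*}
The first line shows that $\max_a\Lambda(a,v)=\sB_N(v)$. The function $\Lambda$ is affine and continuous in $a$, and convex in $v$ because $D_n$ is sublinear. The minimax theorem of \citet{fan1953} therefore gives an $a\in\mathcal K$ with
\[
  \inf_v\Lambda(a,v)=\inf_v\sB_N(v)\ge0 .
\]
Each expression in braces is positively homogeneous in $v_n$, so its infimum is $0$ or $-\infty$. For this $a$, all these infima must be $0$, and hence $\sum_n\lambda_n(A_n)=\inf_v\sB_N(v)$.

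Testing the braces with $v_n=\pm1$ shows that $\nu_{n-1}$ and $\lambda_n$ have equal mass. Testing with $v_n(x)=\pm(x\wedge k)$ gives $0\le\Phi_{\nu_{n-1}}-\Phi_{\lambda_n}\le\Delta_n$. These facts are exactly \eqref{eqn:feasible}, and Lemma~\ref{lem:plan} completes the proof.
\end{proof}

\subsection{The envelope bound}

We first record the basic properties of Definition~\ref{def:envelope}. The function $\psi_{n-1}$ satisfies the constraints \eqref{eqn:envelope}, so
\[
  \psi_{n-1}-\Delta_n\le\psi_n\le\psi_{n-1}\ \text{ on }(-\infty,C_n],\qquad\psi_n(C_n)=\psi_{n-1}(C_n).
\]
It follows inductively that $\psi_n$ is continuous, that $\psi_n(k)=k$ for $k\le0$, and that $q_{n-1}\le q_n\le1$. Hence
\[
  \psi_n=\Phi_{\nu_n+q_n\delta_\infty}
\]
for a measure $\nu_n$ on $[0,C_n)$ of mass $1-q_n$. Define
\[
  d_n=\psi_{n-1}-\psi_n\ \text{ on }(-\infty,C_n],\qquad d_n=0\ \text{ on }[C_n,\infty).
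\]
Then $0\le d_n\le\Delta_n$. By minimality, $\psi_n$ is affine near any $k<C_n$ with $d_n(k)<\Delta_n(k)$: otherwise we could replace it by a short chord.

\begin{proof}[Proof of \eqref{eqn:explicit}]
Let $Y_n=\infty$ on $H_n$ and $Y_n=M_n$ off $H_n$, and put $\chi_n(k)=\Exp[Y_n\wedge k]$. Off $H_n$ we have $M_n<C_n$. So $\chi_n$ is concave, $\chi_n'(C_n-)=\Pr[H_n]$, and $\chi_n$ is affine with this slope on $[C_n,\infty)$. Also $\chi_0=\psi_0$. We claim that
\begin{equation}\label{eqn:chi}
  \chi_n\ge\chi_{n-1}-\Delta_n\qquad\text{and}\qquad\chi_n(C_n)\le\chi_{n-1}(C_n).
\end{equation}
The first inequality holds because $(k-M)^+$ is a bounded submartingale:
\[
  \chi_n(k)-\phi_n(k)=\Exp[(k-M_n)^+;H_n]\ge\Exp[(k-M_{n-1})^+;H_{n-1}]=\chi_{n-1}(k)-\phi_{n-1}(k).
\]
For the second, fix $0<c<C_n$ and a finite set $S\subseteq T\cap(n-1,n]$ containing $n$. Let $\sigma$ be the first $t\in S$ with $M_t>c$, or $n$ if there is none. Optional stopping gives
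\[
  \Exp[M_\sigma\wedge c;H_{n-1}^{\mathsf c}]\le\Exp[M_{n-1}\wedge c;H_{n-1}^{\mathsf c}].
\]
Let $S$ increase to a countable set that determines the supremum of $M$ over $T\cap(n-1,n]$. On $H_{n-1}^{\mathsf c}$, the variable $M_\sigma\wedge c$ then increases to a limit that is at least $Y_n\wedge c$. On $H_{n-1}$ we have $Y_n=Y_{n-1}$. Thus $\chi_n(c)\le\chi_{n-1}(c)$, and we let $c\uparrow C_n$.

Now put $\rho_n=\chi_n-\psi_n$. We show by induction that
\begin{equation}\label{eqn:rho}
  \rho_n(k)\ge\rho_n(k')\qquad\text{whenever $k\le k'$ and $k'\ge C_n$.}
\end{equation}
This is clear for $n=0$. Assume it for $n-1$. For $k\le C_n$, this hypothesis and the second part of \eqref{eqn:chi} give $\rho_n(C_n)\le\rho_{n-1}(C_n)\le\rho_{n-1}(k)$. The first part of \eqref{eqn:chi} then gives
\[
  \chi_n(k)-\rho_n(C_n)\ge\chi_{n-1}(k)-\Delta_n(k)-\rho_{n-1}(k)=\psi_{n-1}(k)-\Delta_n(k).
\]
At $k=C_n$, the left side equals $\psi_{n-1}(C_n)$. So the concave function $\chi_n-\rho_n(C_n)$ satisfies \eqref{eqn:envelope}, and it dominates $\psi_n$ on $(-\infty,C_n]$. In other words, $\rho_n(k)\ge\rho_n(C_n)$ for $k\le C_n$. Consequently
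\[
  \Pr[H_n]-q_n=\rho_n'(C_n-)\le0 .
\]
Since $\rho_n$ is affine with this slope on $[C_n,\infty)$, \eqref{eqn:rho} follows, and the last display is \eqref{eqn:explicit}.
\end{proof}

\subsection{Attainment of the envelope bound}

We indicate the dependence on a threshold sequence by a superscript. For the infinite threshold, we set $\psi_n^\infty=\phi_n$, $\nu_n^\infty=\mu_n$ and $d_n^\infty=\Delta_n$. The convexity argument in the next proof is a variant of one used for shadows by \citet{beiglbock2022}.

\begin{lemma}\label{lem:monotone}
Let $B$ and $C$ be nondecreasing threshold sequences with $B_n\le C_n$ for all $n$, where $B$ is finite and $C$ is finite or identically $\infty$. Then $\nu_n^B\le\nu_n^C$ for $n\ge0$, and $d_n^B\le d_n^C$ for $n\ge1$.
\end{lemma}

\begin{proof}
The measure $\nu_0^B$ is $\mu_0$ restricted to $[0,B_0)$, so $\nu_0^B\le\nu_0^C$. Suppose that $\nu_{n-1}^B\le\nu_{n-1}^C$. Then $g=\psi_{n-1}^B-\psi_{n-1}^C$ is convex.

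We first show that $d_n^B\le d_n^C$, which we already know if $C=\infty$. For finite $C$, consider $\psi_{n-1}^C-d_n^B$. It equals the concave function $\psi_n^B-g$ on $(-\infty,B_n]$, and the concave function $\psi_{n-1}^C$ on $[B_n,\infty)$. Since $d_n^B\ge0=d_n^B(B_n)$, its left derivative at $B_n$ is at least that of $\psi_{n-1}^C$. It is therefore concave on $\mathbb R$. It satisfies the constraints \eqref{eqn:envelope} for $C$, so it dominates $\psi_n^C$ on $(-\infty,C_n]$. This gives $d_n^B\le d_n^C$.

On $(-\infty,B_n)$, we now have
\[
  h:=\psi_n^B-\psi_n^C=g+d_n^C-d_n^B\ge g .
\]
At a point where $d_n^B=\Delta_n$, also $d_n^C=\Delta_n$. There $h=g$, so a supporting line of $g$ supports $h$. Near any other point, $\psi_n^B$ is affine and $h$ is convex. A continuous function with a local supporting line from below at every point of an open interval is convex. Thus $h$ is convex on $(-\infty,B_n)$, which means that $\nu_n^B\le\nu_n^C$.
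\end{proof}

\begin{proof}[Proof of attainment in Theorem~\ref{thm:envelope}]
With Theorem~\ref{thm:all-levels} in view, we treat $J$ finite threshold sequences at once, with $C_n^1<\dots<C_n^J$ for every $n$. The superscript $j$ refers to $C^j$, and $J+1$ refers to the infinite threshold. Put $\nu_n^0=0$ and $d_n^0=0$, and define
\[
  \sigma_n^j=(q_n^j-q_{n-1}^j)\,\delta_{C_n^j}\quad(1\le j\le J),\qquad\sigma_n^0=\sigma_n^{J+1}=0 .
\]
For every $j$, the signed measure $\nu_{n-1}^j-\nu_n^j-\sigma_n^j$ has mass zero and truncated mean function $d_n^j$. This is immediate for $j=0$ and $j=J+1$. For the other $j$, it follows on $(-\infty,C_n^j]$ from $\Phi_{\nu_n^j}(k)=\psi_n^j(k)-q_n^jk$, and both functions are constant beyond $C_n^j$. By Lemma~\ref{lem:monotone}, we conclude that
\begin{equation}\label{eqn:move}
  \nu_{n-1}^j-\nu_{n-1}^{j-1}+\sigma_n^{j-1}\ \succeq\ \nu_n^j-\nu_n^{j-1}+\sigma_n^j\qquad(1\le j\le J+1).
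\end{equation}
Indeed, both sides are nonnegative measures of the same mass, and their truncated mean functions differ by $d_n^j-d_n^{j-1}\ge0$.

Draw $M_0\sim\mu_0$. Label the path by the least $j\le J$ with $M_0<C_0^j$, or by $J+1$ if there is none. We will maintain the property that, at date $n$, the paths labeled $j$ have law $\nu_n^j-\nu_n^{j-1}$.

In $(n-1,n]$, the process makes $J+1$ successive moves and is otherwise constant. In move $j$, only the paths labeled $j$ move, and they use the kernel that Lemma~\ref{lem:strassen} provides for \eqref{eqn:move}. If $j\le J$, those that land on $C_n^j$ are relabeled $j+1$. They have law $\sigma_n^j$, since $\nu_n^j$ is carried by $[0,C_n^j)$. So the paths labeled $j+1$ have the law required for the next move, and those still labeled $j$ have law $\nu_n^j-\nu_n^{j-1}$.

The resulting process is an ENSM, and summing over labels gives $M_n\sim\mu_n$. At date $n$, the label exceeds $j$ with probability $q_n^j$. On that event, either $M_0\ge C_0^j$, or the process equals $C_i^j$ just after move $j$ in $(i-1,i]$ for some $i\le n$. Hence equality holds in \eqref{eqn:explicit} for each of the $J$ sequences. For $J=1$, we place the two moves at times $n-\frac12$ and $n$.
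\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-levels}]
Enumerate the positive rationals as $c_1,c_2,\dots$. Choose inductively nonempty intervals $I_i=[s_i,s_i')\subset(\frac14,\frac12)$ with rational endpoints and disjoint closures, such that $I_i$ lies to the left of $I_j$ whenever $c_i<c_j$.

For each $J$, apply the preceding construction to the constant thresholds $c_1,\dots,c_J$, arranged in increasing order. In $(n-1,n]$, make the move for $c_i$ at time $n-1+s_i$ and the last move at time $n$. This gives a right-continuous ENSM. It is constant on every interval $[n,n+\frac14)$, and on $n+I_i$ for all $n$ and all $i$.

Restrict these processes to $\mathbb Q_+$. Their laws have a weak limit point on the compact metrizable space $[0,\infty]^{\mathbb Q_+}$. Let $W$ have this law. The marginals at the dates and the constancy properties pass to the limit. So do the inequalities $\Exp[h\cdot(W_t\wedge k)]\le\Exp[h\cdot(W_s\wedge k)]$, where $s<t$ and $h\ge0$ is a continuous function of finitely many coordinates up to time $s$. Hence $W$ is an ENSM in its natural filtration. The event
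\[
  \{W_0\ge c_i\}\cup\bigcup_{m=0}^{n-1}\{W_{m+s_i}\ge c_i\}
\]
is closed, so it has probability at least $q_n(c_i)$ by the portmanteau theorem.

Almost surely, the bounded supermartingales $W\wedge k$, $k\in\mathbb N$, have right limits along $\mathbb Q_+$ everywhere. These limits form right-continuous supermartingales in the right-continuous, completed filtration \citep[Section II.2]{revuz1999}. Thus $M_t=\lim_{s\downarrow t}W_s$ is a right-continuous ENSM. By constancy, it agrees with $W$ at the dates and at the times $m+s_i$.

It follows that $\Pr[\sup_{t\le n}M_t\ge c]\ge q_n(c)$ for rational $c$. By Lemma~\ref{lem:monotone}, $q_n(c)\ge q_n(C)$ for $c<C$. Letting $c\uparrow C$ along the rationals gives $\Pr[\sup_{t\le n}M_t\ge C]\ge q_n(C)$, and \eqref{eqn:explicit} gives the reverse inequality. Finally, a supermartingale with the same finite mean at all dates has constant mean, and so is a martingale.
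\end{proof}

\subsection{The flat Gaussian mixture}

Here time starts at $1$. Let $p$ be the standard normal density, let $L=2\log C$, and let $m_n(y)=n^{-1/2}\e^{y^2/2}$, so that $m_n(z_n)=C$. Direct integration gives
\begin{equation}\label{eqn:gauss}
  \Exp[M_n;M_n<m_n(y)]=\sqrt{\frac2\pi}\,\frac y{\sqrt n}\quad(y\ge0),\qquad p(z_n)=\frac1{C\sqrt{2\pi n}} .
\end{equation}
For $n\ge2$, put
\[
  \varepsilon_n=\sqrt{\frac n{n-1}}-1\in\Bigl[\frac1{2n},\frac1{2(n-1)}\Bigr],\qquad y_n=(1+\varepsilon_n)z_{n-1}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
\emph{Step 1: the bound $\beta(C)$, for $L\ge4$.}
Let $b_n=m_n(y_n)$. By \eqref{eqn:gauss}, $\Exp[M_n;M_n<b_n]=e_{n-1}$, and $e_n\to0$. With $j=n-1$,
\[
  2\log(b_n/C)=\frac{L+\log j}{j}-\log\Bigl(1+\frac1j\Bigr).
\]
As a function of real $j\ge1$, the right side tends to $0$, and its derivative is at most $(2-L)/j^2<0$. So $b_2\ge b_3\ge\dots>C$. Corollary~\ref{cor:overshoot} with $N\to\infty$ bounds the crossing probability by
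\begin{equation}\label{eqn:beta}
  \Pr[|Z|\ge z_1]+\sum_{n\ge2}\Pr[z_n\le|Z|<y_n]=\beta(C).
\end{equation}
The equality follows by regrouping the tail probabilities in the partial sums.

\emph{Step 2: estimates of $\beta(C)$, for $L\ge4$.}
For real $t\ge1$, let
\[
  r_t=\sqrt{\frac{L+\log t}{t}},\qquad f(t)=\frac{1-\e^{-r_t^2/2}}{t\,r_t},\qquad g(r)=\frac{2(1-\e^{-r^2/2})}{r^2}.
\]
For $0<z<y$, the probability $\Pr[z\le|Z|<y]$ lies between $2(p(z)-p(y))/y$ and $2(p(z)-p(y))/z$. Hence
\begin{equation}\label{eqn:sandwich}
  \sum_{n\ge1}\sqrt{\frac n{n+1}}\,f(n)\le\sqrt{\frac\pi2}\,C\beta(C)\le\sum_{n\ge1}f(n).
\end{equation}
The function $r_t$ decreases from $\sqrt L$ to $0$ and $t\,r_t$ increases, so $f$ decreases. Since $\d r_t/\d t=-\frac{r_t}{2t}\bigl(1-\frac1{L+\log t}\bigr)$, the substitution $r=r_t$ gives
\begin{equation}\label{eqn:subst}
  \int_0^{r_m}g\le\int_m^\infty f\le\frac L{L-1}\int_0^{r_m}g\qquad(m\ge1).
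\end{equation}
Integration by parts gives $\int_0^\infty g=\sqrt{2\pi}$. Also $\int_{\sqrt L}^\infty g\ge2L^{-1/2}-2\e^{-L/2}L^{-3/2}$. Using $\sum_nf(n)\le f(1)+\int_1^\infty f$, we obtain
\[
  (L-1)\Bigl(\sum_{n\ge1}f(n)-\sqrt{2\pi}\Bigr)\le\sqrt{2\pi}-\frac{L+1+(L-3)\e^{-L/2}}{\sqrt L}.
\]
The fraction exceeds $\sqrt{2\pi}=2.506\ldots$. For $L\ge4.1$ it is at least $5.1/\sqrt{4.1}>2.51$, and for $4\le L\le4.1$ it is at least $2.5+\e^{-2.05}/\sqrt{4.1}>2.56$. Thus $\beta(C)\le2/C$, which proves \eqref{eqn:two} for $C\ge\e^2$.

For $C<\e^2$, \eqref{eqn:two} follows from \eqref{eqn:evi}. Indeed, $\Pr[|Z|\ge2]\le p(2)$ gives $\Exp[M_1\wedge\e^2]\le\frac52\sqrt{2/\pi}<2$.

For fixed $m$, we have $r_m\to\infty$ as $C\to\infty$. The lower bounds in \eqref{eqn:sandwich} and \eqref{eqn:subst} then give $\liminf C\beta(C)\ge2\sqrt{m/(m+1)}$. Hence $C\beta(C)\to2$.

\emph{Step 3: a nearly optimal process, for $C\ge8$.}
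Let $y_n'=y_n-4\varepsilon_n/C$. Since $z_{n-1}\ge2$,
\[
  y_n'-z_{n-1}\ge\tfrac32\varepsilon_n\ge\frac1{2(n-1)z_{n-1}}\ge z_n-z_{n-1},
\]
so $u_n:=m_n(y_n')\ge C$. Define $0=w_1\le w_2\le\cdots$ by
\[
  \Pr[|Z|<w_n]=\sum_{j=2}^n\Pr[z_{j-1}\le|Z|<y_j'].
\]
The sum is at most $\beta(C)\le2/C<\Pr[|Z|<4/C]$. So $w_n$ is well defined, and $w_n\le4/C\le\frac12$. Moreover, as $zp(z)\le p(1)$ for all $z$,
\[
  p(1)(w_n-w_{n-1})\le p(z_{n-1})\,z_{n-1}\varepsilon_n\le p(1)/n .
\]
Hence $w_n^2-w_{n-1}^2\le1/n\le\log\frac n{n-1}$, which says that $l_n:=m_n(w_n)$ is nonincreasing.

We apply Lemma~\ref{lem:plan} with $A_n=[C,\infty]$, with $\lambda_1=\mu_1$, and with $\lambda_n$ the restriction of $\mu_n$ to $[l_n,u_n)$ for $n\ge2$. Then $\nu_n$ is the restriction of $\mu_n$ to $[l_n,C)$. By the definition of $w_n$, the measures $\nu_{n-1}$ and $\lambda_n$ have equal mass. The density of $\mu_n$ on $(n^{-1/2},\infty)$ is $\sqrt{2/\pi}\,x^{-2}(n\log(nx^2))^{-1/2}$. So $\mu_n\le\mu_{n-1}$ on $[(n-1)^{-1/2},\infty)$, a set that carries $\mu_{n-1}$.

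It follows that $\nu_{n-1}-\lambda_n$ is nonnegative on $[l_{n-1},C)$ and nonpositive elsewhere. By \eqref{eqn:gauss}, its first moment is
\[
  \sqrt{\frac2{\pi n}}\,\Bigl\{\Bigl(\frac4C-w_{n-1}\Bigr)\varepsilon_n+w_n-w_{n-1}\Bigr\}\ge0 .
\]
The nondecreasing affine function that agrees with $x\wedge k$ at $l_{n-1}$ and $C$ lies below $x\wedge k$ between these points, and above it elsewhere. Comparing the two gives $\int(x\wedge k)\,\d(\nu_{n-1}-\lambda_n)\ge0$, that is, $\nu_{n-1}\succeq\lambda_n$.

Next, $[l_{n-1},C)\subseteq[l_n,u_n)$. So the signed measure $(\mu_{n-1}-\nu_{n-1})-(\mu_n-\lambda_n)$ is nonnegative on $[(n-1)^{-1/2},\infty)$ and nonpositive below it. It has mass zero, so it gives a nonnegative integral to every bounded nondecreasing function. This is the second condition in \eqref{eqn:feasible}.

By Lemma~\ref{lem:plan}, \eqref{eqn:beta} and \eqref{eqn:gauss}, some ENSM with these marginals crosses $C$ with probability at least
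\[
  \Pr[|Z|\ge z_1]+\sum_{n\ge2}\Pr[z_n\le|Z|<y_n']
  \ge\beta(C)-\sum_{n\ge2}2p(z_n)\frac{4\varepsilon_n}{C}
  =\beta(C)-\frac{4\sqrt{2/\pi}}{C^2},
\]
where we used $\sum_{n\ge2}\varepsilon_n/\sqrt n=1$. This completes the proof.
\end{proof}

\section{Discussion and summary}\label{sec:disc}

We have determined how much the marginal laws of an extended nonnegative supermartingale say about its crossing probabilities. Table~\ref{tab:summary} lists the resulting bounds.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|l|}
\hline
\emph{Information used}&\emph{Optimal bound}&\emph{Reference}\\\hline\hline
Initial law&$\Exp[M_0\wedge C]/C$&\citet{wang2025}\\\hline
Laws at all discrete times&$\inf_v\sB_N(v)$&Theorem~\ref{thm:discrete}\\\hline
Laws at dates, free in between&$\psi_n'(C_n-)$&Theorems~\ref{thm:envelope} and~\ref{thm:all-levels}\\\hline
Laws of the flat Gaussian mixture&$\beta(C)-O(C^{-2})\sim2/C$&Theorem~\ref{thm:flat}\\\hline
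\end{tabular}
\caption{The best bound on the crossing probability under each kind of information.}
\label{tab:summary}
\end{table}

\citet{wang2025} also ask for a nonintegrable version of Doob's inequality. For extended martingales and supermartingales, \eqref{eqn:one-step} is such a version, as it makes optimal use of the terminal law together with the initial one. For submartingales, no nontrivial bound can depend on a nonintegrable terminal law alone. Independent copies of a nonnegative variable with infinite mean form an extended submartingale in either direction of time, since every conditional mean is $\infty$. Yet their maximum exceeds any given level with probability tending to one.

Two limitations remain. When the law is prescribed at every discrete time, our exact answer is variational, and we do not have a closed form for general marginals. Example~\ref{ex:horizon} shows that the horizon-by-horizon construction behind Theorem~\ref{thm:envelope} has no analogue there. Also, Theorem~\ref{thm:flat} relies on the Gaussian marginals, and we have not determined the best bound for the flat mixture over the whole subGaussian class.

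\begin{thebibliography}{99}\small

\bibitem[Az\'ema and Yor(1979)]{azema1979}
J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, 1979.

\bibitem[Beiglb\"ock et~al.(2020)]{beiglbock2020}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probability Theory and Related Fields}, 176, 2020. arXiv:1705.09505.

\bibitem[Beiglb\"ock et~al.(2013)]{beiglbock2013}
M.~Beiglb\"ock, P.~Henry-Labord\`ere, and F.~Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance and Stochastics}, 17, 2013.

\bibitem[Beiglb\"ock et~al.(2022)]{beiglbock2022}
M.~Beiglb\"ock, D.~Hobson, and D.~Norgilas. The potential of the shadow measure. \emph{Electronic Communications in Probability}, 27, 2022. arXiv:2008.09936.

\bibitem[Beiglb\"ock and Juillet(2016)]{beiglbock2016}
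M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Annals of Probability}, 44, 2016.

\bibitem[Blackwell and Dubins(1963)]{blackwell1963}
D.~Blackwell and L.~E. Dubins. A converse to the dominated convergence theorem. \emph{Illinois Journal of Mathematics}, 7, 1963.

\bibitem[Brown et~al.(2001)]{brown2001}
H.~Brown, D.~Hobson, and L.~C.~G. Rogers. The maximum maximum of a martingale constrained by an intermediate law. \emph{Probability Theory and Related Fields}, 119:558--578, 2001.

\bibitem[Br\"uckerhoff et~al.(2022)]{bruckerhoff2022}
M.~Br\"uckerhoff, M.~Huesmann, and N.~Juillet. Shadow martingales: a stochastic mass transport approach to the peacock problem. \emph{Electronic Journal of Probability}, 27, 2022. arXiv:2006.10478.

\bibitem[de~la Pe\~na et~al.(2026)]{delapena2026}
V.~H. de~la Pe\~na, M.~J. Klass, V.~K. de~la Pe\~na, A.~Ly, L.~Neishloss, and F.~Lin. The exact Ville identity with applications to e-values. arXiv:2607.04620, 2026.

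\bibitem[Fan(1953)]{fan1953}
K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 39:42--47, 1953.

\bibitem[Fischer and Ramdas(2024)]{fischer2024}
L.~Fischer and A.~Ramdas. Improving Wald's (approximate) sequential probability ratio test by avoiding overshoot. arXiv:2410.16076, 2024.

\bibitem[Henry-Labord\`ere et~al.(2016)]{henry2016}
P.~Henry-Labord\`ere, J.~Ob{\l}\'oj, P.~Spoida, and N.~Touzi. The maximum maximum of a martingale with given $n$ marginals. \emph{Annals of Applied Probability}, 26:1--44, 2016.

\bibitem[Hobson(1998)]{hobson1998}
D.~Hobson. The maximum maximum of a martingale. \emph{S\'eminaire de Probabilit\'es XXXII}, 1998.

\bibitem[Hobson and Neuberger(2017)]{hobson2017}
D.~Hobson and A.~Neuberger. Model uncertainty and the pricing of American options. \emph{Finance and Stochastics}, 21, 2017.

\bibitem[Koolen et~al.(2025)]{koolen2025}
W.~M. Koolen, M.~F. P\'erez-Ortiz, and T.~Lardy. A generalisation of Ville's inequality to monotonic lower bounds and thresholds. arXiv:2502.16019, 2025.

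\bibitem[Ming et~al.(2026)]{ming2026}
J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang, and I.~Waudby-Smith. Combining e-values using demi-supermartingales. arXiv:2603.10329, 2026.

\bibitem[Ob{\l}\'oj and Spoida(2017)]{obloj2017}
J.~Ob{\l}\'oj and P.~Spoida. An iterated Az\'ema--Yor type embedding for finitely many marginals. \emph{Annals of Probability}, 45, 2017. arXiv:1304.0368.

\bibitem[Revuz and Yor(1999)]{revuz1999}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[Robbins(1970)]{robbins1970}
H.~Robbins. Statistical methods related to the law of the iterated logarithm. \emph{Annals of Mathematical Statistics}, 41:1397--1409, 1970.

\bibitem[Shaked and Shanthikumar(2007)]{shaked2007}
M.~Shaked and J.~G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.

\bibitem[Siegmund(1985)]{siegmund1985}
D.~Siegmund. \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.

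\bibitem[Strassen(1965)]{strassen1965}
V.~Strassen. The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, 36:423--439, 1965.

\bibitem[Ville(1939)]{ville1939}
J.~Ville. \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, 1939.

\bibitem[Wang and Ramdas(2025)]{wang2025}
H.~Wang and A.~Ramdas. The extended Ville's inequality for nonintegrable nonnegative supermartingales. \emph{Bernoulli}, 2025. arXiv:2304.01163.

\end{thebibliography}

\end{document}
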